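# COMPLETELY EXCEPTIONAL ELECTROMAGNETISM IN FOUR DIMENSIONS AND IN KALUZA-KLEIN THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all completely exceptional (shock-free) theories of non-linear electromagnetism with an analytic Maxwell limit, in four dimensions and in every odd dimension $D\ge5$. Birefringence is allowed. In four dimensions a contact transformation turns the Lagrangians into Dupin cyclides, and we obtain an explicit algebraic family with six coupling constants. In $D=2n+1$ there are exactly two families, with $n$ couplings each. For $D=5$ we also factorize their characteristic equations. This gives all the completely exceptional interactions of a vector and a scalar field in four dimensions that come from Kaluza-Klein reduction of such a theory.

## 1. Introduction

A hyperbolic system is *completely exceptional* if the speed of each wave is unchanged by the disturbance which that wave carries, so that wave profiles do not steepen into shocks [1]. Boillat [2] and Plebański [3] showed that in four dimensions the Born-Infeld theory is the only non-linear electrodynamics with a Maxwell limit and without birefringence. It is also completely exceptional. The theories without birefringence and without a Maxwell limit have since been listed in [4, 5].

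Exceptionality is weaker than the absence of birefringence. Deser, McCarthy and Sarıoğlu [6] showed that Born's original Lagrangian, which is birefringent, is completely exceptional. McCarthy and Sarıoğlu [7] derived the general condition in four dimensions, a pair of third-order partial differential equations. They left these unsolved, even under the additional assumption of duality invariance, and we know of no later solution.

The situation with a scalar field is less clear. Lemos and Kerner [8] reduced the Born-Infeld Lagrangian from three, four and five dimensions. In the last case they treated only the scalar wave on a constant electromagnetic background. They concluded that the scalar field destroys exceptionality and produces birefringence. It is likewise stated in [6, 7] that exceptionality forbids vector-scalar interactions. On the other hand, Gibbons and Herdeiro [9] found that the scalar and vector fluctuations of Born-Infeld theory follow the same cone.

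Here we solve the classification problem for an arbitrary Lagrangian. We use the signature $(-,+,\dots,+)$, write $F$ for the matrix $F^A{}_B$, and put $S=-\frac14F_{AB}F^{AB}$. In $D=4$ the basic invariants are $S$ and $P=-\frac14F_{\mu\nu}\tilde F^{\mu\nu}$. In $D=2n+1$ they are the coefficients of the polynomial $\chi$ defined by

$$\det(y-F)=y\,\chi(y^2),\qquad \chi(z)=\prod_{j=1}^n(z-x_j),\tag{1.1}$$

and $2S=\sum x_j$. We assume that $L$ is a real-analytic function of the basic invariants, with $L_S>0$ at $F=0$. All statements refer to a neighbourhood of zero field. After rescaling $L$ and dropping a constant and a total derivative, $L=S+O(F^4)$.

The four-dimensional answer is Theorem 1 in section 3. To state the odd-dimensional one, let $\sigma_j$ be the elementary symmetric polynomials in $n$ variables, and put

$$\Gamma=\sigma_1+c_2\sigma_2+\dots+c_n\sigma_n,\qquad \rho_\lambda(x)=\frac{1-\sqrt{1-\lambda x}}{\lambda},\qquad \rho_0(x)=\frac x2 .$$

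We shall prove (Theorem 2) that for odd $D\ge5$ the completely exceptional Lagrangians are exactly

$$L_{\rm I}=\rho_\lambda\big(\Gamma(x_1,\dots,x_n)\big),\qquad L_{\rm II}=\Gamma\big(\rho_\lambda(x_1),\dots,\rho_\lambda(x_n)\big),\tag{1.2}$$

with arbitrary real $\lambda,c_2,\dots,c_n$. For $c_j=(-\lambda)^{j-1}$ both reduce to the Born-Infeld Lagrangian.

Some of these Lagrangians have appeared for other reasons. The first family contains Born's theory and the generalized Born-Infeld model of [10]. At $\lambda=0$ one finds the Gauss-Bonnet electrodynamics discussed in [8] and the quasi-topological models of [11]. The second family resembles in form the potentials of massive gravity [12]. A relation between exceptional systems and Dupin hypersurfaces was found by Ferapontov for Hamiltonian systems in one space dimension [13]. The splitting argument in section 3.2 is the classical one for Dupin cyclides [14, 15].

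Section 2 collects the general tools and section 3 treats four dimensions. Sections 4 and 5 show that the list (1.2) is correct and complete. Section 6 gives the Kaluza-Klein theories and their cones.

## 2. Characteristic surfaces and exceptional waves

Across a characteristic surface with normal $k$, the jump in the normal derivative of $F_{AB}$ has the form $(k\wedge e)_{AB}=k_Ae_B-k_Be_A$. The polarization $e$ is defined modulo $k$, and the field equations require

$$L''[k\wedge e,k\wedge e']=0\quad\text{for all }e'.\tag{2.1}$$

Here $L''$ is the second differential of $L$ at the background $F$. We write $\delta$, or $\delta_e$, for the derivative along $F+\tau\,k\wedge e$ at $\tau=0$. If $\mathcal G$ is defined by $dL=-\frac12\mathcal G^{AB}dF_{AB}$, then (2.1) reads $(\delta\mathcal G)k=0$.

Put $k_A=(-\omega,\mathbf n)$ with $|\mathbf n|=1$, and choose $e=(e_0,\mathbf e)$ with $\mathbf e\perp\mathbf n$. At $F=0$ the quadratic form in (2.1) is $(\omega^2-1)|\mathbf e|^2+e_0^2$. For any $F$ the coefficient of $e_0^2$ is independent of $\omega$. Eliminating $e_0$ therefore leaves a symmetric matrix $M$ of size $D-2$, quadratic in $\omega$ and close to $(\omega^2-1)\mathbf 1$.

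Near $\omega=1$ the form $N=\partial_\omega M$ is positive definite, so each eigenvalue of $M$ crosses zero once. Hence $\det M$ has $D-2$ real roots near $1$, and the multiplicity of each root is its number of independent polarizations. The roots near $-1$ follow from $k\to-k$. Since $M$ is quadratic in $\omega$, polarizations of distinct roots $\omega,\omega'$ are orthogonal for $N$ evaluated at $(\omega+\omega')/2$.

We call $(F,\mathbf n)$ *regular* if the multiplicities are constant nearby. Regular pairs form an open dense set on which the roots $\omega(F,\mathbf n)$ are analytic. The graph of a root over an open part of this set is a *sheet*. The theory is *completely exceptional* if $\delta_e\omega=0$ on every sheet, for every polarization $e$ belonging to it.

Differentiating (2.1) gives, for three polarizations of the same root,

$$L'''[k\wedge e,k\wedge e',k\wedge e'']=-(\delta_e\omega)\,N(e',e'').\tag{2.2}$$

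We shall use four facts.

**(i)** *A wave is exceptional if and only if $L'''[k\wedge e,k\wedge e,k\wedge e]=0$.* This is immediate from (2.2).

**(ii)** *A multiple sheet is always exceptional* (Boillat [16]). Given $e$, take $e'\neq0$ with $N(e,e')=0$. The symmetry of (2.2) gives $(\delta_e\omega)N(e',e')=(\delta_{e'}\omega)N(e,e')=0$.

**(iii)** *If a function $\Theta(F,k)$ vanishes on an exceptional sheet, then so does $\delta\Theta$, computed at fixed $k$.* Indeed, this variation is tangent to the sheet.

**(iv)** *Let $D$ be odd and let $\mathbb R^D=\mathcal V_0\oplus\mathcal V_1$ be an orthogonal splitting with $\mathcal V_1$ spacelike. Fix a small two-form $F_1$ on $\mathcal V_1$. If $L$ is completely exceptional, then so is the Lagrangian $F_0\mapsto L(F_0+F_1)$ on $\mathcal V_0$.*

The last fact needs a proof because the restricted pairs $(F_0+F_1,\mathbf n)$, with $\mathbf n\in\mathcal V_0$, need not be regular. By density, it is enough to consider one near which the multiplicities of both theories are constant among restricted pairs. Then (2.2) still holds when $e\in\mathcal V_0$.

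The reflection $-1$ on $\mathcal V_1$ preserves $L$ and the background. It splits the polarizations of a root as $\mathcal K_0\oplus\mathcal K_1$, where $\mathcal K_0$ belongs to the restricted theory. By (ii) we may suppose that $\mathcal K_0$ is spanned by one vector $e$, with $N(e,e)=1$. For $e'\in\mathcal K_1$, the reflection and (2.2) show that the cubic form in (i), evaluated on $xe+e'$, equals

$$-(\delta_e\omega)\,x\,\big(x^2+3N(e',e')\big).$$

Now approach the given pair by regular pairs. By the orthogonality noted above, a subsequence of their normalized polarizations converges to an $N$-orthonormal basis of $\mathcal K_0\oplus\mathcal K_1$. The cubic form vanishes on each vector of this basis, and at least one of them has $x\ne0$. Hence $\delta_e\omega=0$.

## 3. Exceptional Lagrangians in four dimensions

### 3.1 The characteristic equation

Put $p=L_S$ and $q=L_P$, and introduce

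$$u=2pS+qP-L,\qquad v=pP,\qquad h=p\,(pS+qP).\tag{3.1}$$

Direct differentiation gives $dh-p\,du-q\,dv=p\,(dL-p\,dS-q\,dP)$. Since $(u,v)=(S,P)$ to first order, $h$ is a function of $(u,v)$, with $h_u=p$ and $h_v=q$. Conversely, every analytic $h(u,v)$ equal to $u$ at first order defines a Lagrangian through

$$S=\frac{h-vh_v}{h_u^2},\qquad P=\frac v{h_u},\qquad L=\frac{2h-uh_u-vh_v}{h_u}.\tag{3.2}$$

For example, $h=u+\frac12\lambda(u^2+v^2)$ gives the Born-Infeld Lagrangian $\rho_\lambda(2S+\lambda P^2)$.

Let $a=Fk$ and $\tilde a=\tilde Fk$. Then $\delta S=a\cdot e$ and $\delta P=\tilde a\cdot e$, while

$$a^2=\tilde a^2-2Sk^2,\qquad a\cdot\tilde a=-Pk^2 .\tag{3.3}$$

The wave equation (2.1) becomes

$$p\,\big(k^2e-(k\cdot e)k\big)=a\,\delta p+\tilde a\,\delta q.\tag{3.4}$$

Let $\xi=(\xi_u,\xi_v)$ be an eigenvector of the Hessian of $h$, with eigenvalue $\kappa$, so that $(\partial_\xi p,\partial_\xi q)=\kappa\xi$. Take $k$ on the cone

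$$k^2=\kappa\,\tilde a^2 .\tag{3.5}$$

For generic $(F,\mathbf n)$ we have $\tilde a^2\neq0$ there, and we set $e=(\xi_ua+\xi_v\tilde a)/(p\,\tilde a^2)$. Using (3.3), together with $du=p\,dS+2S\,dp+P\,dq$ and $dv=p\,dP+P\,dp$, we find

$$a\cdot e=\frac{\xi_u-2S\kappa\xi_u-P\kappa\xi_v}{p}=\partial_\xi S,\qquad \tilde a\cdot e=\frac{\xi_v-P\kappa\xi_u}{p}=\partial_\xi P .$$

Thus $\delta$ acts on the invariants as $\partial_\xi$, and (3.4) is satisfied. The two eigenvalues $\kappa_1,\kappa_2$ therefore give the two characteristic cones.

The dual of $k\wedge e$ annihilates $k$, so $\delta\tilde a=0$. By (3.5), $\delta\omega=0$ is then equivalent to $\partial_\xi\kappa=0$. On an open set where $\kappa_1=\kappa_2$ the root is double and (ii) applies. We conclude that the theory is completely exceptional if and only if

$$\partial_1\kappa_1=\partial_2\kappa_2=0\quad\text{wherever }\kappa_1\ne\kappa_2,\tag{3.6}$$

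where $\partial_i$ is the derivative along the unit eigenvector $\xi_i$. This is the defining property of a Dupin cyclide, with the eigenvalues of the Hessian in place of the principal curvatures.

### 3.2 The general solution

At zero field the Hessians of $h(u,v)$ and $L(S,P)$ coincide. Let $\lambda_1,\lambda_2$ be their eigenvalues, and rotate $(u,v)$ to coordinates $\mathbf u=(u_1,u_2)$ along the eigenvectors. Put

$$\Delta=\lambda_1-\lambda_2,\qquad w=h-u,\qquad X_i=w-\tfrac12\lambda_i|\mathbf u|^2 .$$

**Theorem 1.** *If $\lambda_1=\lambda_2=\lambda$, the only completely exceptional Lagrangian is $\rho_\lambda(2S+\lambda P^2)$. If $\Delta\ne0$, the Lagrangian (3.2) is completely exceptional if and only if*

$$(u_2+m_2X_2)^2+X_1\Big(\frac2\Delta-2m_1u_1-m_1^2X_1+2\mu X_2\Big)=0\tag{3.7}$$

*for some real constants $m_1,m_2,\mu$. All values of the constants occur, and different values give different theories.*

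Equation (3.7) is at most quadratic in $w$. Its $w$-derivative at the origin is $2/\Delta$, so it has a unique analytic solution vanishing there:

$$w=\tfrac12(\lambda_1u_1^2+\lambda_2u_2^2)-\tfrac12\Delta^2\,(m_1u_1u_2^2+m_2u_1^2u_2)+O(|\mathbf u|^4).\tag{3.8}$$

The constant $\mu$ first appears in the term $\frac14\mu\Delta^3u_1^2u_2^2$. This gives the last sentence of the theorem. The six couplings are $\lambda_1,\lambda_2,m_1,m_2,\mu$ and the angle of the rotation.

For the rest of the proof, consider vectors $K=(\nu,\kappa,\boldsymbol\beta,\gamma,\epsilon)$, with $\boldsymbol\beta\in\mathbb R^2$, and the quadratic form

$$\langle K,K\rangle=|\boldsymbol\beta|^2-2\kappa\gamma-2\nu\epsilon$$

of signature $(4,2)$. Define

$$U=\big(1,0,\nabla w,\;w-\mathbf u\cdot\nabla w,\;\tfrac12|\nabla w|^2\big),\qquad V=\big(0,1,-\mathbf u,\;\tfrac12|\mathbf u|^2,\;-w\big),$$

$$E(\xi)=\big(0,0,\xi,\;-\mathbf u\cdot\xi,\;\nabla w\cdot\xi\big).$$

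The vectors $U,V$ span a totally null plane orthogonal to $E(\xi)$, and $\langle E(\xi),E(\xi)\rangle=|\xi|^2$. If $H$ is the Hessian of $w$, then $\partial_\xi U=E(H\xi)$ and $\partial_\xi V=-E(\xi)$. For any function $\kappa$ we therefore have

$$\partial_\xi(U+\kappa V)=E\big((H-\kappa)\xi\big)+(\partial_\xi\kappa)V.\tag{3.9}$$

*Necessity.* If $\kappa_1\equiv\kappa_2$, then $w_{11}=w_{22}$ and $w_{12}=0$. All third derivatives vanish, and we have the Born-Infeld theory.

Otherwise, take a connected component of the set where $\kappa_1\ne\kappa_2$, and put $K_i=U+\kappa_iV$. By (3.6) and (3.9), $\partial_iK_i=0$. In local coordinates $(t_1,t_2)$ along the eigendirections, $K_1$ depends only on $t_2$ and $K_2$ only on $t_1$. Since $\langle K_1(t_2),K_2(t_1)\rangle=0$, the two curves span mutually orthogonal subspaces $W_1$ and $W_2$.

Each curve lies in the null cone and has a spacelike tangent, by (3.9). The Gram matrix of $K_i,K_i',K_i''$ then has signature $(2,1)$. Hence $\mathbb R^{4,2}=W_1\oplus W_2$, each summand has signature $(2,1)$, and the splitting is constant on the component.

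At a boundary point of the component, $K_1$ and $K_2$ would have the same non-zero limit. This contradicts $W_1\cap W_2=0$. So $\kappa_1\ne\kappa_2$ everywhere, and in particular $\Delta\ne0$.

Since $V=(K_1-K_2)/(\kappa_1-\kappa_2)$, the projection $Y_1$ of $V$ onto $W_1$ is null. To write this condition out, denote values at the origin by a superscript $0$:

$$K_i^0=(1,\lambda_i,\mathbf 0,0,0),\qquad E_i^0=E(\xi_i)\big|_{\mathbf u=0}.$$

By (3.9), $W_1$ contains a vector $E_2^0-m_2K_2^0$, and $W_2$ contains a vector $E_1^0-m_1K_1^0$. Let $Z\in W_1$ be the null vector orthogonal to $E_2^0-m_2K_2^0$ with $\langle Z,K_1^0\rangle=-1$. It is also orthogonal to $K_2^0$ and to $E_1^0-m_1K_1^0$. These conditions give

$$Z=\Delta^{-1}(0,0,\mathbf 0,1,-\lambda_2)-m_1E_1^0+\tfrac12m_1^2K_1^0-\mu K_2^0$$

for some $\mu$. In this basis of $W_1$,

$$\langle Y_1,Y_1\rangle=\langle V,E_2^0-m_2K_2^0\rangle^2-2\langle V,K_1^0\rangle\langle V,Z\rangle .$$

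Since $\langle V,K_i^0\rangle=X_i$ and $\langle V,E_i^0\rangle=-u_i$, this is the left side of (3.7).

*Sufficiency.* Given the constants, let $W_1$ be spanned by $K_1^0$, $E_2^0-m_2K_2^0$ and $Z$, and put $W_2=W_1^\perp$. By (3.7), both projections $Y_1,Y_2$ of $V$ are null. Hence $\langle Y_i,V\rangle=0$ and $\langle Y_i,dV\rangle=\frac12d\langle Y_i,Y_i\rangle=0$.

A vector orthogonal to $V$ and to all $E(\xi)$ has the form $xU+yV+z(0,0,\mathbf 0,0,1)$, and its square is $-2xz$. At the origin $Y_1=K_1^0/\Delta$ and $Y_2=-K_2^0/\Delta$. So $x\ne0$ nearby, and therefore $z=0$. Thus $Y_i$ is proportional to $U+\kappa_iV$ for two distinct functions $\kappa_i$.

The vector $U+\kappa_iV$ stays on the curve of null vectors of $W_i$ with $\nu=1$. At each point its differential therefore annihilates some direction $\xi_i$. By (3.9), $H\xi_i=\kappa_i\xi_i$ and $\partial_i\kappa_i=0$. This is (3.6), and the theorem is proved.

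Within the analytic class, the theorem also answers the question on duality left open in [7]. Duality invariance means $P(p^2-q^2)-2Spq=P$ [17]. At second order in $S,P$ this makes the Hessian of $L$ a multiple of the identity, so $\lambda_1=\lambda_2$. Exceptionality and duality invariance thus select the Maxwell and Born-Infeld theories, with no assumption about birefringence.

## 4. Born-Infeld type Lagrangians in odd dimensions

### 4.1 The invariants along a wave

Let $D=2n+1$ and $k^2\ne0$. Write $F=B+k\wedge a$, where now $a\in k^\perp$ and $B$ is a two-form on $k^\perp$. A wave changes $a$ and leaves $B$ fixed. Define $\pi(z)=\prod_{i=1}^n(z-z_i)$ by $\det(y-B)|_{k^\perp}=\pi(y^2)$. Expansion of the determinant (1.1) and Cramer's rule give, respectively,

$$\chi(z)=\pi(z)\,\big[1+k^2\,a\cdot(z-B^2)^{-1}a\big],\tag{4.1}$$

$$k^2\pi(z)=z\,\chi(z)\;k\cdot(z-F^2)^{-1}k .\tag{4.2}$$

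The right side of (4.2) is a polynomial in $z,F,k$, because $F\chi(F^2)=0$. Along the line $F+\tau\,k\wedge e$, the polynomial $\chi$ is at most quadratic in $\tau$, and $k^2\pi$ is constant. By continuity both statements also hold for null $k$.

### 4.2 The first family

Along this line $2L_{\rm I}-\lambda L_{\rm I}^2=\Gamma(x)$ is at most quadratic in $\tau$. Three derivatives give

$$(1-\lambda L_{\rm I})\,\partial_\tau^3L_{\rm I}=3\lambda\,\partial_\tau L_{\rm I}\;\partial_\tau^2L_{\rm I}.$$

For a wave $\partial_\tau^2L_{\rm I}=0$ at $\tau=0$, so the third derivative vanishes as well. By (i), $L_{\rm I}$ is completely exceptional.

### 4.3 The second family

The case $\lambda=0$ belongs to the first family, so let $\lambda\ne0$. Put

$$g(s)=\prod_{j=1}^n\Big(s+\sqrt{1-\lambda x_j}\Big),\qquad\text{so that}\qquad g(s)g(-s)=\lambda^n\chi(z)\ \text{ for }s^2=1-\lambda z.$$

For weak fields $g(s)$ and $g(-s)$ are coprime, and the coefficients of $g$ are analytic coordinates on the space of invariants. *The Lagrangian $L_{\rm II}$ is an affine function of these coefficients.*

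Call $(F,k)$ *generic* if the polynomial

$$\mathcal D(F,k)=k^2\;{\rm disc}_z(k^2\pi)\;{\rm Res}_z(k^2\pi,\chi)$$

does not vanish. It is homogeneous in $F$ and in $k$. It is not identically zero, since $B$ and $a$ can be chosen freely.

At a generic point the complexification of $k^\perp$ splits into $n$ orthogonal planes, on which $B^2=z_i$. By (4.1) the component $a_i$ of $a$ in the $i$-th plane satisfies $k^2\pi'(z_i)\,a_i^2=\chi(z_i)\ne0$. We may therefore use complex polar coordinates $(r_i,\vartheta_i)$ in each plane, with the radius scaled so that

$$r_i^2=g(t_i)\,g(-t_i),\qquad t_i^2=1-\lambda z_i .$$

The values $\chi(z_i)$ determine $\chi$. Hence $L_{\rm II}=\ell(r_1,\dots,r_n)$, and the $r_i$ are local coordinates equivalent to the coefficients of $g$. With $\ell_i=\partial\ell/\partial r_i$, the Hessian with respect to $a$ is

$$\sum_{i,j}\ell_{ij}\dot r_i\dot r_j+\sum_ir_i\ell_i\,\dot\vartheta_i^2 .$$

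To find the first sum, move along $g+\tau\dot g$, where $\deg\dot g<n$. On this path

$$\ddot r_i=-\tfrac14r_i\zeta_i^2,\qquad \zeta_i=\frac{\dot g(t_i)}{g(t_i)}-\frac{\dot g(-t_i)}{g(-t_i)} .$$

Since $L_{\rm II}$ is affine on the path, $\sum\ell_{ij}\dot r_i\dot r_j+\sum\ell_i\ddot r_i=0$. The quadratic form in (2.1) is consequently

$$\sum_{i=1}^nr_i\ell_i\,\big(\dot\vartheta_i^2+\tfrac14\zeta_i^2\big).\tag{4.3}$$

Suppose that $\pi(1/\lambda)\ne0$, so that no $t_i$ vanishes. Then the $\zeta_i$ are independent linear forms in $\dot g$. Indeed, if they all vanish, the polynomial $\dot g(s)g(-s)-\dot g(-s)g(s)$ has the $2n$ roots $\pm t_i$ and degree less than $2n$, so it is zero. Coprimality then gives $\dot g=0$.

Each coefficient in (4.3) now occurs twice in a diagonal form, so the kernel has even dimension. Such waves are exceptional by (ii).

By continuity it remains to consider sheets on which $\mathcal D$ or $k^2\pi(1/\lambda)$ vanishes identically. In the first case, choose $(F,\mathbf n)$ in the dense set where $\mathcal D$ is a non-zero polynomial in $\omega$. By homogeneity its finite set of roots is unchanged under $F\to\tau F$. Hence $\omega(\tau F,\mathbf n)$ is constant for $\tau$ near $1$. By analyticity $\det M(\tau F,k)=0$ for all $0\le\tau\le1$, and $\tau=0$ gives $k^2=0$.

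The remaining sheets are thus given by $k^2=0$ or by $\lambda^nk^2\pi(1/\lambda)=0$. Both equations have a simple root near $\omega=1$, and both are unchanged under $F\to F+\tau\,k\wedge e$. So $\delta\omega=0$, and $L_{\rm II}$ is completely exceptional.

## 5. The classification in odd dimensions

### 5.1 Five dimensions

Write $\chi(z)=z^2-2Sz-\Pi$. Here $\Pi=J\cdot J$, where $J^A=\frac18\varepsilon^{ABCDE}F_{BC}F_{DE}$ lies in the kernel of $F$. Every Lagrangian begins with

$$L=S+\tfrac12\lambda_1S^2+\tfrac12\lambda_2\Pi+O(F^6).\tag{5.1}$$

Each family has one member with this expansion. It has $\lambda=\lambda_1$, with $c_2=-\lambda_2$ in the first family and $c_2=\lambda_1-2\lambda_2$ in the second. With $R=\sqrt{1-2\lambda_1S-\lambda_1^2\Pi}$, these members are

$$L_{\rm I}=\frac{1-\sqrt{1-2\lambda_1S-\lambda_1\lambda_2\Pi}}{\lambda_1},\tag{5.2}$$

$$L_{\rm II}=\frac{2\lambda_2-\lambda_1}{\lambda_1^2}\,(1-R)+\frac{2(\lambda_1-\lambda_2)}{\lambda_1^2}\Big(2-\sqrt{2(1-\lambda_1S+R)}\Big).\tag{5.3}$$

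They coincide for $\lambda_1=\lambda_2$, which is the Born-Infeld theory. They also coincide in the limit $\lambda_1=0$, where $L=S+\frac12\lambda_2\Pi$. Otherwise they differ, because the coefficient of $x_1^2x_2$ in $L_{\rm I}-L_{\rm II}$ is $\lambda_1\Delta/8$.

It is therefore enough to show that (5.1) has at most two completely exceptional completions, and at most one if $\lambda_1\Delta=0$.

Let $L$ be such a completion. By (iv) its four-dimensional restriction, obtained by setting $\Pi=P^2$, is completely exceptional. This restriction determines $L$ by analyticity. Theorem 1 settles the case $\Delta=0$, so let $\Delta\ne0$. Since $L$ is even in $P$, we can take $(u_1,u_2)=(u,v)$, and (3.8) gives $m_2=0$. We must determine $m_1$ and $\mu$.

The space $W_2$ is spanned by $K_2^0$, $E_1^0-m_1K_1^0$ and $\Delta^{-1}(0,0,\mathbf 0,-1,\lambda_1)+\mu K_1^0$. Its null directions near $K_2^0$ are the combinations $K(\alpha)$ of these vectors with coefficients $1,\alpha,\alpha^2/2$. Their components are

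$$\nu=1-m_1\alpha+\tfrac12\mu\alpha^2,\quad \kappa=\lambda_1\nu-\Delta,\quad \boldsymbol\beta=(\alpha,0),\quad \gamma=-\frac{\alpha^2}{2\Delta},\quad \epsilon=\frac{\lambda_1\alpha^2}{2\Delta}.\tag{5.4}$$

We have $U+\kappa_2V=K(\alpha)/\nu(\alpha)$ for some function $\alpha$ of the fields. The two components of $\boldsymbol\beta$ give

$$\kappa_2=\frac qv=\frac{2L_\Pi}{L_S}\equiv\Lambda,\qquad \frac{\alpha}{\nu(\alpha)}=p-1-\Lambda u .$$

Thus $\alpha=\alpha(F)$ is analytic in $S$ and $\Pi$, and $\alpha=\Delta\,S+O(F^4)$. By analyticity these relations hold for both signs of $\Pi$.

Next we find quantities that are constant across a five-dimensional wave. Introduce the symmetric matrices

$$T=L-F\mathcal G,\qquad C_1=F^2-2S,\qquad C_2=\chi(F^2)=-J\otimes J .$$

For any wave $\delta(\mathcal Gk)=0$. Since $\delta L=e\cdot\mathcal Gk$, we also have $\delta(Tk)=(\delta L-e\cdot\mathcal Gk)\,k=0$. Moreover, (4.2) reads

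$$k^2\pi(z)=k\cdot(z^2+zC_1+C_2)\,k,\tag{5.5}$$

so $\delta(k\cdot C_1k)=\delta(k\cdot C_2k)=0$. Put $\hat\beta=\beta_1+\nu$ and $\hat\epsilon=\epsilon+\beta_1+\nu/2$, and use the functions (5.4) to define

$$\Psi(\alpha,F)=\tfrac12\kappa T^2-\hat\beta\,T+\gamma-\tfrac12\nu\,\mathcal G^2-\hat\epsilon\,C_1-\frac{\kappa\hat\epsilon}{\nu}\,C_2 .\tag{5.6}$$

For every wave and every fixed $\alpha$, we have shown that $\delta(k\cdot\Psi k)=0$.

We claim that $\Psi(\alpha(F),F)=0$. As (5.6) is homogeneous in $K$, we may replace $K(\alpha)$ by $U+\Lambda V$. With $y_0=2S+\Lambda\Pi$, we then have $\nu=1$, $\kappa=\Lambda$, $L=py_0-u$ and

$$\hat\beta=p-\Lambda u,\qquad 2\gamma=p^2y_0-2pu+\Lambda u^2,$$

$$2\hat\epsilon=p^2(1-\Lambda y_0)=p^2(1-\Lambda x_1)(1-\Lambda x_2).$$

On an eigenspace where $T=py-u$, the first three terms of (5.6) add up to $\frac12p^2(\Lambda y^2-2y+y_0)$. It suffices to check the claim on the eigenspaces of $F^2$ for generic $F$.

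On the kernel of $F$ we have $y=y_0$, $\mathcal G=0$ and $C_1+\Lambda C_2=-y_0$. Hence

$$2\Psi/p^2=\Lambda y_0^2-y_0+(1-\Lambda y_0)y_0=0 .$$

On the plane where $F^2=x_1$ we have $\mathcal G=2L_{x_1}F=p(1-\Lambda x_2)F$, so $y=x_2$. Also $C_1=-x_2$ and $C_2=0$. Hence

$$2\Psi/p^2=(1-\Lambda x_2)\big[(x_1-x_2)-x_1(1-\Lambda x_2)+x_2(1-\Lambda x_1)\big]=0 .$$

The other plane follows by symmetry, and the claim is proved.

Now let $\Theta_j(F,k)=k\cdot(\partial_\alpha^j\Psi)k$, evaluated at $\alpha=\alpha(F)$. Then $\Theta_0=0$, and for every wave

$$\delta\Theta_j=\Theta_{j+1}\,\delta\alpha .\tag{5.7}$$

There is a sheet on which $k\cdot C_2k\ne0$ and some polarization has $\delta\alpha\ne0$. To find one, choose $F_0$ and a null $k$ such that $k\cdot J\ne0$ and the spatial part of $F_0k$ is not parallel to $\mathbf n$. Take a regular pair close to a small multiple of $F_0$. The three polarizations nearly form an orthogonal basis of $\mathbf n^\perp$. Hence $\delta\alpha=\Delta\,e\cdot Fk+O(F^3)$ is non-zero for one of them. Both conditions persist nearby.

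On this sheet (iii) and (5.7) give successively $\Theta_1=\Theta_2=\Theta_3=0$. All coefficients in (5.6) except the last are quadratic in $\alpha$. It follows that $\partial_\alpha^3(\kappa\hat\epsilon/\nu)=0$ on an interval, so this rational function is a polynomial. By (5.4),

$$\frac{\kappa\hat\epsilon}{\nu}=\lambda_1\hat\epsilon-\frac\Delta2-\frac{\alpha\,(2\Delta+\lambda_1\alpha)}{2\nu}.$$

Since $\nu(0)=1$, the polynomial $\nu$ must divide $2\Delta+\lambda_1\alpha$. Therefore

$$\mu=0,\qquad\text{and}\qquad m_1=0\ \text{ or }\ m_1=-\frac{\lambda_1}{2\Delta}.$$

This leaves at most two theories, and one if $\lambda_1=0$, as required.

### 5.2 Higher dimensions

Let $L$ be completely exceptional in $D=2n+1\ge7$. Regard it as a symmetric analytic function of $x_1,\dots,x_n$, and let subscripts denote derivatives. The functions

$$A_{\rm I}=\frac{L_{11}}{L_1^2+LL_{11}},\qquad A_{\rm II}=\frac{2L_{11}}{L_1+2x_1L_{11}}$$

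are analytic near zero. For constant $\lambda$, the equation $A_{\rm I}=\lambda$ says that $2L-\lambda L^2$ is affine in $x_1$. The equation $A_{\rm II}=\lambda$ says that $L$ is affine in $\rho_\lambda(x_1)$.

Fix small negative $x_3,\dots,x_n$, which describe a magnetic field in $2n-4$ spacelike directions. By (iv) and section 5.1, the dependence on $x_1,x_2$ is $c+c'L_{\rm I}$ or $c+c'L_{\rm II}$, with (5.2) or (5.3). In the first case $A_{\rm I}=\lambda_1/(c'+\lambda_1c)$, and in the second $A_{\rm II}=\lambda_1$. So one of the two functions is independent of $x_1$ and $x_2$. Hence

$$\big[(\partial_{x_1}A_{\rm I})^2+(\partial_{x_2}A_{\rm I})^2\big]\big[(\partial_{x_1}A_{\rm II})^2+(\partial_{x_2}A_{\rm II})^2\big]=0$$

on an open set. By analyticity one factor vanishes identically. The corresponding function is symmetric in $x_2,\dots,x_n$, so it is a constant $\lambda$.

By the symmetry of $L$, either $2L-\lambda L^2$ is affine in every $x_j$, or $L$ is affine in every $\rho_\lambda(x_j)$. These are the two forms (1.2). Together with section 4, this proves the following.

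**Theorem 2.** *In $D=2n+1\ge5$ dimensions, an analytic Lorentz-invariant Lagrangian $L=S+O(F^4)$ is completely exceptional if and only if it is one of the Lagrangians (1.2).*

## 6. The theories in Kaluza-Klein space

As in [8], let the fields be independent of one spacelike coordinate, and call the corresponding component of the potential $\phi$. The waves of the reduced theory are those of the original one with $\mathbf n$ orthogonal to the extra direction. The background is arbitrary, and a rotation brings any $\mathbf n$ into this position. Hence *the reduced theory is completely exceptional if and only if the original one is*.

In total dimension three the only such Lagrangian is $\rho_\lambda(2S)$ [6]. Total dimension four is covered by Theorem 1. In total dimension five, the completely exceptional vector-scalar theories are exactly (5.2) and (5.3), with

$$S=-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac12\,\partial_\mu\phi\,\partial^\mu\phi,\qquad \Pi=P^2+\tilde F^{\mu\nu}\tilde F_{\mu\rho}\,\partial_\nu\phi\,\partial^\rho\phi .$$

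Their characteristic equations can be found with all the fields propagating. Define

$$\mathcal H(\lambda,\lambda')=k\cdot(1+\lambda C_1+\lambda\lambda'C_2)\,k=k^2\big[1-\lambda(z_1+z_2)+\lambda\lambda'z_1z_2\big],$$

where we used (5.5). By (4.1),

$$2S=z_1+z_2-k^2(a_1^2+a_2^2),\qquad \Pi=-z_1z_2+k^2(z_2a_1^2+z_1a_2^2).$$

The radicand of (5.2) is therefore

$$\frac{\mathcal H(\lambda_1,\lambda_2)}{k^2}+\lambda_1k^2\big[(1-\lambda_2z_2)\,a_1^2+(1-\lambda_2z_1)\,a_2^2\big].$$

On the cone $\mathcal H(\lambda_2,\lambda_2)=0$ it is independent of one of the two-component vectors $a_i$, which gives two waves. On the cone $\mathcal H(\lambda_1,\lambda_2)=0$ its square root is homogeneous of degree one in $a$, which gives the wave $e=a$.

For (5.3) we use (4.3). The derivative of $L$ with respect to $a_1^2$ is $-\frac12k^2L_S(1-\Lambda z_2)$, and similarly for $a_2^2$. So there are two waves on $\mathcal H(\Lambda,\Lambda)=0$. A third lies on $\mathcal H(\lambda_1,\lambda_1)=0$, where one $t_i$ vanishes and the form $\zeta_i$ is zero.

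For generic couplings this accounts for all three roots, and the other couplings follow by continuity. The characteristic equations, with $k_5=0$, are

$$L_{\rm I}:\quad \mathcal H(\lambda_1,\lambda_2)\,\mathcal H(\lambda_2,\lambda_2)^2=0,\qquad\quad L_{\rm II}:\quad \mathcal H(\lambda_1,\lambda_1)\,\mathcal H(\Lambda,\Lambda)^2=0,\tag{6.1}$$

where $\Lambda=2L_\Pi/L_S=\lambda_2+O(F^2)$.

Both theories are birefringent when $\lambda_1\ne\lambda_2$. For null $k$ one has

$$\mathcal H(\lambda,\lambda')=-\lambda\,(Fk)^2-\lambda\lambda'(k\cdot J)^2,\qquad (Fk)^2\ge0 .$$

Since $\mathcal H$ decreases with $\omega$ near $\omega=1$, no wave on a weak background is faster than light when $\lambda_1,\lambda_2>0$.

The Lagrangian of [8] is the case $\lambda_1=\lambda_2=1$. There (6.1) reduces to the single cone $k\cdot(1-F^2)^{-1}k=0$, taken three times. This is the open string cone, in agreement with [9]. Contrary to the conclusion of [8], that theory is completely exceptional and has no birefringence.

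## 7. Conclusion

Among analytic theories with a Maxwell limit, complete exceptionality leaves only finitely many coupling constants, but it does not single out the Born-Infeld Lagrangian. In four dimensions every birefringent quartic interaction has a three-parameter family of exceptional completions, given by (3.7). In five dimensions every quartic interaction has exactly two, which merge in the Born-Infeld and Gauss-Bonnet cases. Their reductions are interacting, completely exceptional theories of a vector and a scalar field, so the obstruction stated in [6, 7, 8] does not hold.

By (iv), the families (1.2) are also completely exceptional in every even dimension. We do not claim that they exhaust the even dimensions $D\ge6$, and we have not classified vector-scalar Lagrangians without a Kaluza-Klein origin. Our results concern Lax's criterion for the steepening of waves; they make no assertion about the global regularity of general solutions.
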